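\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\up}[1]{\lfloor #1\rfloor}
\newcommand{\down}[1]{\lceil #1\rceil}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The number of minor types and topological types of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graphs that are (topological) minors of each other have the same (topological) minor \emph{type}. For every class defined by excluding countably many countable $2$-connected graphs, we show that the number of types of size $\kappa$ obeys one of only two laws. If the class is well-quasi-ordered, this number is $\kappa^+$ for all infinite $\kappa$. Otherwise, for all sufficiently large $\kappa$, it is $2^\kappa$ below the first $\omega$-Erd\H{o}s cardinal $\lambda$ and $(\kappa^+)^{<\lambda}$ from $\lambda$ onwards. The topological types of planar graphs obey the second law for all infinite $\kappa$.
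\end{abstract}

\maketitle

\section{Introduction}

Let $\leq$ denote either the minor or the topological minor relation. Graphs $G$ and $H$ have the same \emph{type} if $G\leq H$ and $H\leq G$. Nash-Williams \cite{NW} proved that trees are well-quasi-ordered under these relations. Krill and Pitz \cite{KP}, answering a question of van der Holst, showed that the trees of an infinite size $\kappa$ fall into exactly $\kappa^+$ topological types.

Arbitrary graphs lie at the other extreme. Thomas \cite{T88} showed that they are not well-quasi-ordered by minors, and Komj\'ath \cite{Kom} found $2^\kappa$ pairwise incomparable graphs in every uncountable size $\kappa$; see also Pitz \cite{Pitz}. In between are the classes defined by excluded minors, such as the planar graphs. Georgakopoulos \cite{Geo} has related the number of minor types to well-quasi-ordering for countable rayless graphs, but we know of no count for these intermediate classes in uncountable sizes. The method of \cite{KP} does not reach them, since it needs both better-quasi-ordering and a lemma of Nash-Williams that is specific to trees.

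A \emph{normal forest} of a graph consists of a normal spanning tree of each component. For a set $\cH$ of countable graphs, let $\cC(\cH)$ be the class of all graphs $G$ that have a normal forest and satisfy $H\not\leq G$ for all $H\in\cH$. If $\cH\neq\emptyset$, the first condition follows from the second, by a theorem of Halin \cite{Hal}.

Let $\lambda$ be the first \emph{$\omega$-Erd\H{o}s cardinal}, that is, the least cardinal with $\lambda\to(\omega)^{<\omega}_2$. If there is none, let $\lambda=\infty$. Put
\[
\sigma(\kappa)=\begin{cases}2^\kappa&\text{if }\kappa<\lambda,\\ (\kappa^+)^{<\lambda}&\text{if }\kappa\geq\lambda.\end{cases}
\]
Thus $\sigma(\kappa)=\kappa^+$ whenever $\kappa\geq\lambda$ and $\kappa^{<\lambda}=\kappa$, however large $2^\kappa$ may be. Our main result, a theorem of ZFC, is the following dichotomy.

\begin{thm}\label{thm_main}
Let $\cH$ be a countable set of countable $2$-connected graphs.
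\begin{enumerate}
\item If $\cC(\cH)$ is well-quasi-ordered, then it has exactly $\kappa^+$ types of size $\kappa$, for every infinite $\kappa$.
\item Otherwise it has exactly $\sigma(\kappa)$ types of size $\kappa$, for all sufficiently large $\kappa$. It then contains antichains of every size less than $\lambda$, and none of size $\lambda$.
\end{enumerate}
\end{thm}

Excluding a triangle recovers the theorem of Krill and Pitz. For topological minors, the second alternative takes over as soon as triangles are allowed, and it extends to uncountable excluded graphs.

\begin{thm}\label{thm_top}
Let $H$ be a graph of size less than $\lambda$ with a normal forest. Let $\cC$ be a class of graphs that contain no subdivision of $H$, and suppose that $\cC$ includes all graphs whose only cycles are triangles. Then $\cC$ has exactly $\sigma(\kappa)$ topological types of size $\kappa$, for every infinite $\kappa$, and it has no antichain of size $\lambda$.
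\end{thm}

This answers van der Holst's question for the planar graphs (those without a subdivided $K_5$ or $K_{3,3}$), for the series-parallel graphs, and for the graphs without a subdivided infinite clique. The hypothesis that $H$ has a normal forest marks the true boundary, at least in G\"odel's universe $L$, where the next theorem applies to all large successor cardinals.

\begin{thm}\label{thm_sharp}
Let $H$ be a graph without a normal forest. Let $\kappa>|H|$ be a regular cardinal that has a non-reflecting stationary subset consisting of ordinals of cofinality $\omega$. Then there are $2^\kappa$ graphs of size $\kappa$ without an $H$ minor, none of which is a minor of another.
\end{thm}

We do not decide Thomas's conjecture that the countable graphs are well-quasi-ordered by minors. Accordingly, it remains open which alternative of Theorem~\ref{thm_main} holds for the minor types of planar graphs.

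Most of the work goes into Theorem~\ref{thm_main}(1). We show that on a well-quasi-ordered class, $\leq$ agrees with a relation that survives the collapse of $\kappa$ to $\omega$, and we then count types by descriptive set theory. The cardinal $\lambda$ enters through Shelah's work on trees \cite{Sh}.

\section{The lower bounds}

Our terminology is that of \cite{Die} and \cite{Jech}. A \emph{model} of $G$ in $H$ assigns disjoint connected branch sets to the vertices of $G$, and to each edge a path between the branch sets of its ends. The interiors of these paths avoid each other and all branch sets. For topological minors, the branch sets must be singletons. Unless we say otherwise, our arguments apply to both relations. A sequence $(q_i)$, possibly transfinite, is \emph{bad} if $q_i\not\leq q_j$ for all $i<j$. By Jung's characterisation \cite{Jung}, the root of a normal spanning tree can be prescribed, and minors of graphs with normal forests have normal forests.

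Fix an infinite $\kappa$. For $\alpha<\kappa^+$, obtain the tree $R_\alpha$ by joining a new root to the roots of $\kappa$ copies of each $R_\beta$ with $\beta<\alpha$. As in \cite{KP}, such rayless trees supply $\kappa^+$ types of size $\kappa$.

\begin{lemma}\label{lem_rayless}
Let $\beta<\alpha<\kappa^+$. If deleting fewer than $\kappa$ vertices from $G$ leaves a subgraph of $R_\beta$, then $R_\alpha\not\leq G$.
\end{lemma}

\begin{proof}
A model of $R_\alpha$ contains $\kappa$ disjoint models of $R_\beta$. One of them avoids the deleted vertices and the root. Hence $R_\beta\leq R_\gamma$ for some $\gamma<\beta$, which is impossible by induction on $\alpha$.
\end{proof}

A \emph{coloured tree} is a rooted tree with a vertex colouring. A \emph{homomorphism} of coloured trees preserves the root, the child relation and the colours. An \emph{embedding} is an injective homomorphism. We need the following theorem of Shelah \cite{Sh}; for this form of the first part see also \cite{GS}. Recall that $\lambda$, if it exists, is strongly inaccessible.

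\begin{thm}[Shelah]\label{thm_shelah}
\leavevmode
\begin{enumerate}
\item For every infinite $\nu<\lambda$ there are $\nu$ trees of size at most $\nu$, coloured by natural numbers, none of which has a homomorphism to another.
\item If $\lambda$ exists, then the trees coloured from a fixed set of size less than $\lambda$ contain no bad sequence of length $\lambda$ under embeddability.\hfill\qed
\end{enumerate}
\end{thm}

Let $B_0,B_1,\dots$ be connected rooted graphs. A \emph{decorated tree} arises from a tree by attaching copies of these graphs, identifying the root of each copy with a vertex of the tree. We call the $B_n$ \emph{atoms} if, for all $n$, a decorated tree contains a model of $B_n$ only when a copy of $B_n$ was attached.

\begin{lemma}\label{lem_lower}
Suppose that there are atoms of size at most $\rho$, where $\rho$ is infinite. Then the decorated trees contain antichains of every size less than $\lambda$. Their disjoint unions have at least $\sigma(\kappa)$ types of size $\kappa$ if $\kappa>\rho$, and also if $\kappa=\rho<\lambda$.
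\end{lemma}

\begin{proof}
Let $\nu<\lambda$ be infinite and take trees $T_i$ ($i<\nu$) from Theorem~\ref{thm_shelah}(1). Refine the colourings so that the colour of a vertex determines its level. Double $T_i$ level by level, so that each copy of a vertex $t$ has two copies of each child of $t$ as its children. Attach $B_n$ at every vertex of colour $n$, and call the result $G_i$. For $t\in T_i$, let $G(t)$ be the part of $G_i$ at and above one copy of $t$.

Suppose that $t\in T_i$ and $t'\in T_j$ have the same level, and that $G(t)$ has a model in the graph obtained from $G(t')$ by attaching some tree $R$ at its root. Only one atom in this host has a colour from that level, so $t$ and $t'$ have the same colour. Let $s$ be a child of $t$. One of the two copies of $G(s)$ has a model avoiding the root of the host. As $G(s)$ contains an atom from the next level, this model lies neither in $R$ nor in the atom at the root. So $G(s)\leq G(s')$ for a child $s'$ of $t'$.

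Starting at the roots and iterating, we see that a model of $G_i$ in $G_j$, even with a tree attached at the root of $G_j$, yields a homomorphism $T_i\to T_j$. So it forces $i=j$, and the $G_i$ form an antichain of connected graphs of size at most $\nu+\rho$.

If $\rho\leq\kappa<\lambda$, take $\nu=\kappa$. The disjoint unions of $\kappa$-sized subfamilies then have $2^\kappa$ different types. If $\kappa\geq\lambda$ and $\kappa>\rho$, let $\nu<\lambda$ be arbitrary. For each $g\colon\nu\to\kappa^+\setminus\{0\}$, attach $R_{g(i)}$ at the root of $G_i$ and take the disjoint union over all $i$. A model of the graph for $g$ in the graph for $g'$ sends the $i$th component to the $i$th component, so $g(i)\leq g'(i)$ by Lemma~\ref{lem_rayless}. This gives $(\kappa^+)^\nu$ types.
\end{proof}

\begin{lemma}\label{lem_atoms}
\leavevmode
\begin{enumerate}
\item For topological minors, there are finite atoms all of whose cycles are triangles.
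\item If $\cH$ is as in Theorem~\ref{thm_main} and $\cC(\cH)$ is not well-quasi-ordered, then there are atoms for which all disjoint unions of decorated trees lie in $\cC(\cH)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a chain of $n+2$ triangles in which consecutive triangles share one vertex and all others are disjoint. Attach a further triangle at each vertex of degree $2$ in the two end triangles, and add a pendant vertex as the root. This is $B_n$. A subdivision of $B_n$ in a decorated tree maps triangles to triangles, all within one attached $B_m$. The end triangles of the chain are the only ones whose three vertices each lie in a second triangle. So they are mapped to the end triangles, and $n=m$.

(2) Take a bad sequence $A_0,A_1,\dots$ in $\cC(\cH)$, and an infinite $\rho$ bounding their sizes. Since forests are well-quasi-ordered \cite{NW}, the class contains a cycle, and hence the triangle. Build $B_n$ from a triangle $abc$ with root $a$ by adding three \emph{sides}. Attach $\rho^{++}$ leaves to $a$. Join $b$ by one edge to each component of $A_n$. Join $c$ to the centres of $n$ stars with $\rho^+$ leaves each. Disjoint unions of decorated trees have normal forests, and their blocks lie in $\cC(\cH)$. As the graphs in $\cH$ are $2$-connected, these unions lie in $\cC(\cH)$.

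Consider a model of $B_n$ in a decorated tree. It contains a cycle through the branch sets of $a$, $b$ and $c$. This cycle cannot lie in a component of some $A_m$, since the disjoint models of the sides at $a$ and $c$ would both have to leave that component through a single edge. So it is the triangle $a'b'c'$ of an attached $B_m$. Each side of $B_n$ is then modelled in its own component of the host minus the edges of $a'b'c'$. Comparing sizes shows that the side at $a$ goes to $a'$, and then that the side at $c$ goes to $c'$. Counting stars gives $n\leq m$. The remaining side gives $A_n\leq A_m$, so $n=m$.
\end{proof}

For Theorem~\ref{thm_sharp} we use the trees with tops from \cite{Pitz}.

\begin{proof}[Proof of Theorem~\ref{thm_sharp}]
Let $E$ be the given stationary set, and fix an increasing cofinal $\omega$-sequence $f_\delta$ in each $\delta\in E$. For $A\subseteq E$, obtain $G_A$ from the tree $\kappa^{<\omega}$ by adding each $\delta\in A$ as a new vertex adjacent to all finite initial segments of $f_\delta$. Let $G_A|\alpha$ be the subgraph induced by $\alpha^{<\omega}\cup(A\cap\alpha)$.

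Since $E$ does not reflect, the $f_\delta$ with $\delta\in E\cap\alpha$ have pairwise disjoint tails, for each $\alpha<\kappa$; see \cite{EM}. So we can pick distinct non-empty initial segments $t_\delta$ of these sequences. Inserting each $\delta\in A\cap\alpha$ between $t_\delta$ and its parent gives a normal spanning tree of $G_A|\alpha$. An $H$ minor of $G_A$ would be a minor of some $G_A|\alpha$, so there is none.

Suppose that $A\setminus B$ is stationary and that $G_A$ has a model in $G_B$. For a club of ordinals $\delta$, every vertex of $G_A|\delta$ has a branch set meeting $G_B|\delta$, and only vertices and edges of $G_A|\delta$ have branch sets or path interiors meeting $G_B|\delta$. Take such a $\delta\in A\setminus B$. The branch set of the vertex $\delta$ lies in a component of $G_B-G_B|\delta$. This component has a finite neighbourhood, as $\delta\notin B$. But the branch sets of the infinitely many neighbours of $\delta$ must all meet that neighbourhood, a contradiction.

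Finally, split $E$ into $\kappa$ stationary sets, and let $A$ range over the unions of $2^\kappa$ subfamilies none of which contains another.
\end{proof}

\section{Weighted graphs}\label{sec_weights}

In this section, $\cH$ is a countable set of countable graphs of minimum degree at least $2$, and we assume that $\cC=\cC(\cH)$ is well-quasi-ordered. Note that $\cC$ is closed under attaching leaves.

Given a normal forest, write $\up t$ and $\down t$ for the up- and down-closure of a vertex $t$. Write $N(t)$ for the neighbourhood of the set $\up t$; it consists of strict ancestors of $t$. We regard the roots as the children of a formal vertex $*$, where $\up *$ is the whole graph and $N(*)=\emptyset$. For siblings $t,t'$ write $t\preceq t'$ if $G[\down t\cup\up t]$ has a model in $G[\down{t'}\cup\up{t'}]$ in which every strict ancestor lies in its own branch set. We may assume that such a model fixes the edges between these ancestors.

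\begin{lemma}\label{lem_siblings}
In a graph $G\in\cC$ with a normal forest, every set of siblings is well-quasi-ordered by $\preceq$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_k$ be the strict ancestors. The siblings $t$ with $\up t=\{t\}$ fall into finitely many equivalence classes, so we may ignore them. Let $\rho\geq|G|$ be infinite, and in each $G[\down t\cup\up t]$ attach $\rho^{+i}$ leaves to $z_i$, for all $i$. The resulting graphs lie in $\cC$. So it suffices to show that a model of one in another witnesses $\preceq$.

The branch set of $z_i$ contains $z_i$, by downward induction on $i$. Indeed, otherwise the model of the new star at $z_i$, with at most one leaf omitted, would be a connected graph of size $\rho^{+i}$ avoiding $z_i,\dots,z_k$, and the host has no such subgraph. Every vertex of $\up t$ has a neighbour in $\up t$, so its branch set contains no new leaf. Hence the new leaves can be deleted on both sides.
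\end{proof}

\begin{defn}
A \emph{weighted graph} $S$ is a graph with a normal forest and an ordinal \emph{weight} $w(t)$ for each vertex. It is \emph{lean} if every set of siblings has only countably many different weights and, for each ordinal $\delta$, at most $\aleph_\delta$ members of weight at most $\delta$.

Given non-empty index sets $I_t$, the \emph{copies} of $t$ are the pairs $(t,x)$ with $x\in\prod_{s\leq t}I_s$, and $x(t)$ is the \emph{index} of such a copy. Order the copies by putting $(s,y)\leq(t,x)$ if $s\leq t$ and $y\subseteq x$. Join comparable copies whose originals are adjacent. The result is a graph with a normal forest, and we give each copy the weight of its original.

We always take $I_t=\{0\}$ if $w(t)=0$. Taking $I_t=\omega_{w(t)}$ for all other $t$ defines the graph $S^*$. Taking $I_t=w(t)\times\omega$ instead defines the graph $S^\circ$. A vertex of $S^\circ$ with index $(\delta,n)$ is \emph{heavy}, and $\delta$ is its \emph{demand}.
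\end{defn}

The weights in the next lemma measure the $\kappa$-embeddability used in \cite{Ubi} and \cite{KP}.

\begin{lemma}\label{lem_saturate}
Every infinite $G\in\cC$ has weights that make it a lean weighted graph $S$ such that $S^*$ and $G$ have the same type.
\end{lemma}

\begin{proof}
If a vertex $t$ has exactly $\aleph_\gamma$ siblings $t'\succeq t$, put $w(t)=\gamma$. If it has finitely many, put $w(t)=0$. An infinite sequence of siblings with strictly increasing weights would be bad, so each set of siblings has only finitely many weights. Its members of weight at most $\delta$ all lie above finitely many of them, so there are at most $\aleph_\delta$. Thus $S$ is lean. Clearly $G\leq S^*$.

Let $S_n$ retain the weights on the first $n$ levels and have weight $0$ elsewhere, so that $S_0^*=G$. Consider a vertex on the $n$th level of $S_n^*$, or $*$ if $n=0$. We map its children in $S^*_{n+1}$ injectively to its children in $S_n^*$, sending each copy of a child $t$ to some $t'\succeq t$. Children of weight $0$ are sent to themselves. The other weights $\gamma$ are treated greedily, in increasing order. There are $\aleph_\gamma$ copies to place, each has $\aleph_\gamma$ options, and the smaller weights have used fewer than $\aleph_\gamma$ of these.

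Combining the models that witness $t\preceq t'$ gives a model of $S^*_{n+1}$ in $S_n^*$. In it, the vertices of the first $n$ levels lie in their own branch sets, and the edges between them are fixed. Compose these models to obtain models of the $S_n^*$ in $G$. For each vertex of $S^*$ the resulting branch sets eventually form an increasing sequence, and for each edge the paths are eventually constant. The limit is a model of $S^*$ in $G$.
\end{proof}

We now describe models of $S^*$ in $R^*$ without referring to cardinalities. For the sake of the recursion, we do so for rooted pieces.

\begin{defn}
Let $S$ and $R$ be weighted graphs. A \emph{problem} $(s,t,\pi)$ consists of vertices $s\in S$ and $t\in R$ and of disjoint non-empty sets $\pi(z)$ of strict ancestors of $t$, one for each $z\in N(s)$. For topological minors these sets are singletons. We also allow the \emph{global} problem $(*,*,\emptyset)$.

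Fix copies of $s$ and $t$ in $S^*$ and $R^*$, and identify them and their ancestors with the originals. A \emph{real solution} is a model of the graph formed by $\up s$ and its incident edges that lies in $\up t$, with the following exception. The branch set of each $z\in N(s)$ consists of $\pi(z)$ and a subset of $\up t$, and it counts as connected if it becomes connected on identifying $\pi(z)$ to a single vertex.

A \emph{virtual solution} is such a model for $S^\circ$ and $R^\circ$, in some forcing extension, in which every heavy vertex $c>s$ has a \emph{target}. This is a heavy vertex $d>t$, of demand at least that of $c$, such that
\begin{itemize}
\item[(T1)] the branch sets of the vertices of $\up c$, and the path interiors of the edges meeting $\up c$, lie in $\up d$;
\item[(T2)] no vertex of $N(c)$ has its whole branch set in $\up d$.
\end{itemize}
A problem is \emph{solvable} if it has a virtual solution. We write $S\sqsubseteq R$ if the global problem is solvable.
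\end{defn}

Once $S^\circ$ and $R^\circ$ are countable, the existence of a virtual solution is a $\Sigma^1_1$ statement, even if finitely many of its features are prescribed. By absoluteness, it therefore has the same truth value in all extensions in which these graphs are countable.

By (T1) and (T2), the branch set of each $z\in N(c)$ meets $N(d)$. This has two consequences.
\begin{itemize}
\item[(V1)] A virtual solution restricts to a virtual solution of $(c,d,\pi')$, where $\pi'(z)$ is the set of strict ancestors of $d$ in the branch set of $z$.
\item[(V2)] Virtual solutions compose: a target of a target of $c$ satisfies (T1) and (T2) for the composite. So $\sqsubseteq$ is a quasi-order. Moreover, suppose that $c,c'$ are siblings with $N(c)\subseteq N(c')$, and that $(c,c',z\mapsto\{z\})$ and $(c',d,\pi)$ are solvable. Then so is $(c,d,\pi|_{N(c)})$.
\end{itemize}

The \emph{$\delta$-closure} of a set $X\ni t$ of vertices is the least down-closed set that contains $X$ and, with each of its vertices $y\geq t$, all children of $y$ of weight at most $\delta$. If $R$ is lean and $X$ is finite, its $\delta$-closure in $R^*$ has size at most $\aleph_\delta$, and its $0$-closure in $R^\circ$ is countable.

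\begin{lemma}\label{lem_virtual}
If $R$ is lean, then every problem with a real solution is solvable.
\end{lemma}

\begin{proof}
Let $\mu$ be a real solution of $(s,t,\pi)$. Work in an extension in which $S^*$ and $R^*$ are countable; cardinalities below are those of the ground model. Enumerate $\up s\subseteq S^\circ$ in order type at most $\omega$, with parents before children. We embed it in $\up s\subseteq S^*$ by a map $\iota$ that preserves the order and the originals. Only the heavy vertices involve a choice.

Let $c>s$ be heavy, of demand $\delta$. Let $X\subseteq R^*$ consist of $t$, the finitely many targets chosen so far, and one vertex from the branch set of $\iota(z)$ for each $z\in N(c)$. Let $Y$ be the $\delta$-closure of $X$. There are more than $\aleph_\delta$ candidates for $\iota(c)$. For each candidate, the branch sets and path interiors in (T1) form a connected set under $\mu$, and these sets are pairwise disjoint. Choose an unused candidate whose set avoids $Y$. This set lies in $\up d$ for some minimal vertex $d$ of $\up t\setminus Y$. Then $w(d)>\delta$, conditions (T1) and (T2) hold, and $d$ differs from all earlier targets. We make $d$ the target of $c$.

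Finally, embed the countable graph $\up t\subseteq R^*$ in $\up t\subseteq R^\circ$, sending each target to a copy with the demand for which it was chosen. This is possible since every demand below the weight of a vertex comes with infinitely many indices. Composing $\iota$, $\mu$ and this embedding gives a virtual solution.
\end{proof}

The converse is the heart of the proof. A vertex may have uncountably many children whose models compete for the same countable part of the host. Well-quasi-ordering reduces this competition to countably many requirements.

\begin{lemma}\label{lem_real}
If $S$ and $R$ are lean and $S^*\in\cC$, then every solvable problem has a real solution.
\end{lemma}

\begin{proof}
Let $(s,t,\pi)$ be solvable. Its \emph{core} $K$ consists of $N(s)$ and all vertices $v\geq s$ such that every $u$ with $s<u\leq v$ has weight $0$. The core is countable, and it is the same in $S^*$ as in $S^\circ$. An \emph{exit} is a vertex of positive weight whose parent lies in $(K\setminus N(s))\cup\{s\}$.

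We shall construct a model of $K$ in $R^*$ that treats $N(s)$ as a real solution does. For each exit $c^*$ in $S^*$ we shall also find a vertex $d^*>t$ of $R^*$ and a solvable problem $(c^*,d^*,\pi^*)$, such that $\pi^*(z)$ lies in the branch set of $z$ for all $z\in N(c^*)$. The sets $\up{d^*}$ will be disjoint from each other and from the model of $K$. This suffices: we repeat the construction for the new problems, each inside its own $\up{d^*}$, and after $\omega$ rounds the union is a real solution.

\smallskip
\emph{Outlets.} Each $z\in K$ will receive a \emph{base point} $b_z\in R^\circ$, taken from $\pi(z)$ if $z\in N(s)$. Let $v$ be the parent of some exits, and suppose that $b_z$ has been chosen for all $z\in K$ with $z\leq v$. Let $Y_v$ be the $0$-closure of $t$ and these base points.

An \emph{outlet} of an exit $c\in S^\circ$ with parent $v$ consists of a heavy vertex $d>t$ of $R^\circ$, of demand at least that of $c$, and disjoint finite connected sets $U_z\ni b_z$ for $z\in N(c)$. These sets must be admissible as branch sets for $(s,t,\pi)$. In addition, the problem $(c,d,\pi')$ must be solvable, where $\pi'(z)$ is the set of strict ancestors of $d$ in $U_z$. By (V1), every virtual solution whose branch sets contain the base points yields an outlet of $c$, with each $U_z$ inside the branch set of $z$.

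Let $\Tr(c)$ be the set of all families $(Q_z\colon z\in K,\ z\leq v)$ of finite subsets of $Y_v$ such that some outlet of $c$ satisfies $U_z\cap Y_v\subseteq Q_z$ for all $z\in N(c)$. We claim that
\begin{equation}\label{eq_traces}
\text{the exits with parent $v$ have only countably many different sets $\Tr(c)$.}
\end{equation}

Write $c\trianglelefteq c'$ if the corresponding siblings in $S^*$ satisfy $\preceq$ and the demand of $c$ is at most that of $c'$. By Lemma~\ref{lem_siblings}, this is a well-quasi-order. Suppose that $c\trianglelefteq c'$. Then $N(c)\subseteq N(c')$, and $(c,c',z\mapsto\{z\})$ is solvable by Lemma~\ref{lem_virtual}. By (V2), every outlet of $c'$ restricts to an outlet of $c$, so $\Tr(c)\supseteq\Tr(c')$. Hence the sets $\Tr(c)$ are well-quasi-ordered by $\supseteq$. If there were uncountably many, the Erd\H{o}s--Dushnik--Miller theorem would give a strictly shrinking $\omega_1$-sequence of them. But they are subsets of one countable set. This proves \eqref{eq_traces}.

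\smallskip
\emph{The core.} A \emph{fragment} is a finite set of statements that hold simultaneously in some virtual solution. Each statement either places a vertex in the branch set of some $z\in K$ or specifies the path of an edge of $K$. Every fragment can be extended so as to perform any one of the following tasks:
\begin{itemize}
\item choose the base point of a given vertex;
\item choose the path of a given edge, and place its ends in their branch sets;
\item connect a vertex already placed in a branch set to the base point of that set;
\item for a given exit $c$ whose set $\Tr(c)$ is already defined, choose some $(Q_z)\in\Tr(c)$ and place each $Q_z$ in the branch set of $z$.
\end{itemize}
The last task depends only on the parent of $c$ and on $\Tr(c)$. So by \eqref{eq_traces}, only countably many tasks ever arise. We perform them all along an increasing $\omega$-sequence of fragments in the ground model. This yields a model $\nu$ of $K$ in $R^\circ$. Moreover, for every exit $c$, with parent $v$ say, we can fix an outlet $(d^c,(U^c_z))$ such that $U^c_z\cap Y_v\subseteq\nu(z)$ for all $z\in N(c)$.

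\smallskip
\emph{Making the outlets compatible.} Let $Y$ be a countable down-closed set that contains the model $\nu$ and all the $Y_v$. Embed $Y$ in $R^*$, preserving the order and the originals, and using only finite indices above $t$. This transfers $\nu$ to $R^*$.

For an exit $c$ with parent $v$, let $L_c$ be the finite down-closure of $d^c$ and the $U_z^c$. Give each heavy $y\in L_c\setminus Y_v$ a \emph{code} with two entries. The first is a natural number that distinguishes $y$ within $L_c$. The second records, for each $z$, the originals of those $u\in U_z^c$ for which $y$ is the last heavy vertex in $\down u$. Since $R$ is lean, only countably many codes occur for the copies of any one vertex of $R$. We map them injectively to ordinals in $[\omega,\omega\cdot2)$.

Embed $L_c$ in $R^*$ by a map $e_c$ that agrees with our embedding of $Y$ on $L_c\cap Y_v$ and gives every other heavy vertex the index assigned to its code. If $u\in L_c\setminus Y_v$, then $\down u$ has a last heavy vertex and this lies outside $Y_v$, by the definition of $Y_v$. So $e_c(u)$ lies outside the image of $Y$. The index of that heavy vertex, together with the original of $u$, tells us to which $U_z^c$, if any, $u$ belongs. Therefore the sets $e_c(U_z^c)$ for different $z$ are disjoint, even for different $c$. We add each $e_c(U^c_z)$ to the branch set of $z$. The result is still a model of $K$, and all indices used above $t$ are less than $\omega\cdot2$.

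\smallskip
\emph{Placing the exits.} The exits in $S^*$ have countably many weights, and those of weight $\gamma$ number $\aleph_\gamma$. So we can give each exit $c^*$ a demand $\delta<w(c^*)$ in such a way that each $\delta$ is used at most $\aleph_{\delta+1}$ times. Let $c$ be an exit in $S^\circ$ with the same original as $c^*$ and with this demand. We choose $d^*$ to be a sibling of $e_c(d^c)$ with the same original and with index at least $\omega\cdot2$.

If $d^c$ has weight $\gamma$, there are $\aleph_\gamma$ such siblings. They are requested only by exits of demand less than $\gamma$, and there are at most $\aleph_\gamma$ of those. So the $d^*$ can be chosen distinct. Their indices ensure that the sets $\up{d^*}$ are disjoint from each other and from the model of $K$. The outlet of $c$ provides the required solvable problem at $(c^*,d^*)$.
\end{proof}

\section{The upper bounds}

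We begin with the well-quasi-ordered case, for which $2$-connectedness is not needed. We use two theorems about analytic relations on Borel subsets of Polish spaces. Burgess \cite{Bur} proved that an analytic equivalence relation with more than $\aleph_1$ classes has a perfect set of inequivalent points. Galvin proved that every partition of the pairs from the Cantor space into finitely many pieces with the Baire property has a perfect homogeneous set; see \cite[\S19]{Kec}.

\begin{thm}\label{thm_wqo}
Let $\cH$ be a countable set of countable graphs of minimum degree at least $2$. If $\cC(\cH)$ is well-quasi-ordered, then it has at most $\kappa^+$ types of size $\kappa$, for every infinite $\kappa$.
\end{thm}

\begin{proof}
Suppose not. By Lemma~\ref{lem_saturate}, there are lean weighted graphs $S_i$ ($i<\kappa^{++}$) such that the $S_i^*$ lie in $\cC(\cH)$, have size $\kappa$, and are of different types. By Lemma~\ref{lem_real}, the $S_i$ are pairwise inequivalent under $\sqsubseteq$. If $\kappa=\aleph_\gamma$, all their weights are at most $\gamma$.

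Force with $\mathrm{Col}(\omega,\kappa)$. In the extension, $\gamma$ and all the $S_i$ are countable, and there are $\aleph_2$ of the latter. The countable weighted graphs with weights at most $\gamma$ are coded by the points of a standard Borel space, on which $\sqsubseteq$ is an analytic quasi-order. Let $D$ be the coanalytic set of those $S$ for which no graph in $\cH$ has a model in $S^\circ$.

Each $S_i$ belongs to $D$. Indeed, $S_i^\circ$ is isomorphic to a subgraph of $S_i^*$. The existence of a model of a given countable graph in it is absolute, since it amounts to an infinite branch in a tree of finite approximations.

The set $D$ is a union of $\aleph_1$ Borel sets, and one of these meets $\aleph_2$ equivalence classes. By Burgess's theorem, it contains a Cantor set of inequivalent points. By Galvin's theorem, we may shrink this set so that either $x\not\sqsubseteq y$ whenever $x$ precedes $y$ lexicographically, or $y\not\sqsubseteq x$ for all such pairs. A Cantor set contains infinite sequences that are increasing and ones that are decreasing. So in both cases $D$ contains a bad sequence for $\sqsubseteq$.

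The existence of a countable ordinal bound on the weights together with such a bad sequence is a $\Sigma^1_2$ statement about a real coding $\cH$. By Shoenfield absoluteness, it holds in the ground model. There we obtain countable weighted graphs $P_0,P_1,\dots$ that form a bad sequence for $\sqsubseteq$, such that no $P_n^\circ$ contains a model of a graph in $\cH$. Every countable subgraph of $P_n^*$ embeds in $P_n^\circ$, so $P_n^*\in\cC(\cH)$. Hence $P_m^*\leq P_n^*$ for some $m<n$. Countable weighted graphs are lean, so Lemma~\ref{lem_virtual} gives $P_m\sqsubseteq P_n$, a contradiction.
\end{proof}

For the remaining upper bounds we encode graphs by coloured trees. The next lemma is an analogue of the grid theorem in which graphs with normal forests play the part of the planar graphs. Its first step, joining highly linked pairs of vertices, goes back to Halin \cite{Hal}.

\begin{lemma}\label{lem_grid}
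Let $\nu$ be infinite and let $H$ be a graph of size at most $\nu$ with a normal forest. Every graph $G$ without a subdivision of $H$ has a tree-decomposition into parts of size at most $\nu$.
\end{lemma}

\begin{proof}
Obtain $G'$ from $G$ by joining any two vertices that are linked by more than $\nu$ independent paths. Then $H\not\subseteq G'$, since otherwise we could replace its new edges greedily by paths.

Starting with the family of all finite cliques of $G'$, transfinitely discard those that have fewer than $\nu$ one-vertex extensions left in the family. If some clique survived, we could embed $H$ in $G'$ greedily, mapping each set $\down v$ into a surviving clique. So every finite clique $Z$ is discarded at some stage $r(Z)$. Let $X(Z)$ consist of $Z$ and all $v$ such that $Z+v$ is a clique with $r(Z+v)\geq r(Z)$. Then $|X(Z)|\leq\nu$. Every clique $C$ lies in $X(Z)$ for some finite $Z\subseteq C$, namely for one that minimises $r(Z)$. In particular, all cliques have size at most $\nu$.

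For each pair of vertices that are non-adjacent in $G'$, fix a maximal family of independent paths between them in $G$. Call a vertex set $M$ \emph{closed} if it contains these paths for all its pairs, and contains $X(Z)$ for all its finite cliques $Z$. By maximality, the neighbourhood of any component of $G-M$ is then a clique in $G'$. As this clique has size at most $\nu$, the component has no further neighbours in $G'$. So the components of $G'-M$ also have cliques as their neighbourhoods.

We show by induction on $|M|$ that for closed $M$, the graph $G'[M]$ has a tree-decomposition into parts of size at most $\nu$ in which every clique lies in a part. This is trivial if $|M|\leq\nu$. Otherwise write $M$ as a continuous increasing union of smaller closed sets $M_i$. We build such decompositions of the $G'[M_i]$, each extending the previous ones.

At a successor step, take any such decomposition of $G'[M_{i+1}]$. For each component $C$ of $G'[M_{i+1}]-M_i$, restrict a copy of it to $C$ and the neighbourhood of $C$. Join a part of this copy that contains the neighbourhood to an old part that does. At limit steps, including the last, take the union. Every clique of the union lies in some $X(Z)$, and hence already in an earlier $M_i$.
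\end{proof}

\begin{lemma}\label{lem_count}
Let $\kappa\geq\lambda$. The trees of size at most $\kappa$, coloured from a fixed set of size less than $\lambda$, form at most $(\kappa^+)^{<\lambda}$ classes under mutual embeddability.
\end{lemma}

\begin{proof}
Put $\mu=(\kappa^+)^{<\lambda}$. As $\lambda$ is regular, $\mu^{<\lambda}=\mu$. Write $T\leq_0T'$ if the roots have the same colour. Write $T\leq_{\alpha+1}T'$ if, in addition, there is an injection $f$ between the children of the roots with $\up t\leq_\alpha\up{f(t)}$ for all $t$. At limits take intersections. For two given trees, the relations between their subtrees stabilise before stage $\kappa^+$, so $\leq_{\kappa^+}$ is embeddability.

By Theorem~\ref{thm_shelah}(2), no $\leq_\alpha$ has a bad sequence of length $\lambda$. Consequently, every family of trees has a subfamily of size less than $\lambda$ that contains a lower bound for each of its members. We show by induction that each $\leq_\alpha$ with $\alpha\leq\kappa^+$ has at most $\mu$ classes.

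Let $\alpha$ be a limit, and suppose that there are $\mu^+$ classes. The Erd\H{o}s--Rado relation $\mu^+\to(\mu^+,\lambda)^2$, see \cite{EHMR}, gives a strictly increasing sequence of length $\mu^+$. For $\beta<\alpha$, the classes of $\leq_\beta$ divide this sequence into at most $\mu$ intervals, so one of them contains a final segment. Since $|\alpha|\leq\mu$, one final segment works for all $\beta<\alpha$. It lies in a single class of $\leq_\alpha$, a contradiction.

For the step from $\alpha$ to $\alpha+1$, let $A$ be the family of subtrees at the children of a root, ordered by $\leq_\alpha$. For each class $q$, let $n(q)$ be the number of members of $A$ above $q$. The function $n$ takes fewer than $\lambda$ values, since a sequence with strictly increasing values is bad. For each value $\nu$, the set $\{q\colon n(q)\leq\nu\}$ is up-closed, so it is generated by fewer than $\lambda$ classes. Hence there are at most $\mu$ possibilities for $n$. The subfamily $A_0=\{a\in A\colon n(a)<\lambda\}$ has size less than $\lambda$, so there are also at most $\mu$ possibilities for its classes, counted with multiplicity.

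It remains to show that if $A'$ has the same data as $A$, then there is an injection $f\colon A\to A'$ with $a\leq_\alpha f(a)$ for all $a$. First match $A_0$ with $A_0'$. For each $\nu\geq\lambda$, at most $\nu$ members $a$ of $A$ have $n(a)=\nu$; number them by distinct ordinals below $\nu$. Treat the members of $A\setminus A_0$ in the order of their numbers. As each number is used fewer than $\lambda$ times, with a common bound, every $a$ has fewer than $n(a)$ predecessors. It has $n(a)$ options outside $A_0'$, so $f$ can be chosen greedily.
\end{proof}

\begin{thm}\label{thm_general}
Suppose that $\lambda$ exists and let $\nu<\lambda$ be infinite. The graphs with a tree-decomposition into parts of size at most $\nu$ contain no antichain of size $\lambda$. For every $\kappa\geq\lambda$ they have at most $(\kappa^+)^{<\lambda}$ types of size $\kappa$.
\end{thm}

\begin{proof}
Root the decomposition tree; for a graph of infinite size $\kappa$ we may assume that it has at most $\kappa$ nodes. At each node of level $n$, give the vertices that appear there for the first time distinct labels from $\{n\}\times\nu$. Colour each node by the labelled graph that its part induces. This uses at most $2^\nu<\lambda$ colours. An embedding of such coloured trees induces a subgraph embedding: a vertex that first appears at a node goes to the vertex with the same label at the image of that node. Now apply Theorem~\ref{thm_shelah}(2) and Lemma~\ref{lem_count}.
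\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm_main} and \ref{thm_top}]
Theorem~\ref{thm_main}(1) follows from Lemma~\ref{lem_rayless} and Theorem~\ref{thm_wqo}. The lower bounds in Theorem~\ref{thm_main}(2) and Theorem~\ref{thm_top} follow from Lemmas~\ref{lem_lower} and \ref{lem_atoms}. For $\kappa<\lambda$, the upper bound $2^\kappa$ is trivial. The remaining upper bounds are given by Theorem~\ref{thm_general}. It applies to $\cC(\cH)$ because the sets $\down t$ of a normal forest form a tree-decomposition into finite parts. It applies to the class in Theorem~\ref{thm_top} by Lemma~\ref{lem_grid}.
\end{proof}

\end{document}
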